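# Beyond $C^{1,1}$: regularity and singularities of Green functions for the complex $k$-Hessian equation

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $2\le k<n$; the case $k=1$ is the Laplace equation. Write
$$Hu=(u_{i\bar j}),\qquad \gamma=\frac{2n}{k}-2,\qquad \Phi(z)=-|z|^{-\gamma}.$$
Let $\Gamma_k$ be the cone of Hermitian matrices with $\sigma_1,\dots,\sigma_k>0$. Let $\Omega\subset\mathbb C^n$ be a smooth bounded $(k-1)$-pseudoconvex domain, that is, one whose Levi form lies in $\Gamma_{k-1}$.

Given a nonempty finite set $P=\{p_j\}\subset\Omega$, weights $a_j>0$ and $\varphi\in C^\infty(\partial\Omega)$, we seek a $k$-subharmonic $u\in C(\overline\Omega\setminus P)$ with
$$
\begin{cases}
(dd^cu)^k\wedge\omega^{n-k}=0&\text{in }\Omega\setminus P,\\
u=\varphi&\text{on }\partial\Omega,\\
u=a_j\Phi(z-p_j)+O(1)&\text{as }z\to p_j.
\end{cases}\tag{1}
$$
For one pole of weight $1$ and constant $\varphi$, we call $u$ the *Green function*.

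### Previous results

Gao, Ma and Zhang [GMZ] proved that the Green function with pole $0$ exists, is unique, is $C^{1,\alpha}$ away from the pole, and satisfies $|Du|+|z||\Delta u|\le C|z|^{1-2n/k}$. The best result I know is due to Gao, Ma, Yu and Zhang [GMYZ] (September 2026):
$$u\in C^{1,1}_{\rm loc}(\overline\Omega\setminus\{0\}),\qquad |D^2u|\le C|z|^{-2n/k}.$$

For $k=n$, the pluricomplex Green function of a strongly convex domain is smooth [Le]. On strongly pseudoconvex domains it is $C^{1,1}$ [G, B1], but it can fail to be $C^2$ up to the boundary [BD].

### New results

Let $\mu\in(0,2)$ be the positive root of
$$\mu(\mu+\gamma)=\frac{2n\gamma}{n-1}.$$

**Theorem 1 (poles).** Problem (1) has a unique solution, and $u\in C^{1,1}_{\rm loc}(\overline\Omega\setminus P)$. It is real analytic in a punctured neighbourhood of each pole. There, with $y=z-p_j$ and some $\delta>0$,
$$u=a_j\Phi(y)+\ell_j(y)+|y|^{\mu-2}Q_j(y)+R_j(y),\qquad |D^iR_j|\le C|y|^{\mu+\delta-i}\quad(i=0,1,2),\tag{2}$$
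where $\ell_j$ is affine and $Q_j$ is a trace-free Hermitian form. In particular,
$$\Big|D^2\Big(u-\sum_ja_j\Phi(\cdot-p_j)\Big)\Big|\le C\operatorname{dist}(\cdot,P)^{\mu-2}\quad\text{a.e. in }\Omega.$$
The exponent is optimal: every trace-free Hermitian form occurs in (2) for the Green function of some strongly convex domain with analytic boundary.

**Theorem 2 (boundary).** Let $\varphi$ be constant, and suppose the Levi form has rank at least $k$ at $x_0\in\partial\Omega$. Then, near $x_0$, the solution is real analytic in $\Omega$ and $C^\infty$ up to $\partial\Omega$.

In particular, if $\Omega$ is strongly pseudoconvex, there is a compact set $\Sigma\subset\Omega\setminus P$ such that $u$ is $C^\infty$ on $\overline\Omega\setminus(P\cup\Sigma)$ and real analytic on $\Omega\setminus(P\cup\Sigma)$.

So the boundary singularity found by Bedford and Demailly never occurs for $k<n$. Interior singularities do occur.

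**Theorem 3 (limits to regularity).**

(a) For every $2\le k<n$, the class $C^{1,1}$ in Theorem 1 is optimal. For the unit ball, one pole of weight $1$ at $0$, and $\varphi=\Lambda|z_1|^2$ with $\Lambda$ large, $u\notin C^2(\Omega\setminus P)$.

(b) For every $2\le k<n$, some strongly pseudoconvex domain with analytic boundary has a Green function that is not real analytic in $\Omega\setminus P$. Thus $\Sigma$ cannot always be taken empty.

(c) For every $2\le k\le n-2$, some smooth $(k-1)$-pseudoconvex domain has a Green function that is not in $C^\infty(\Omega\setminus P)$.

I do not decide whether the Green function is always $C^2$, or whether (c) holds for $k=n-1$.

The main new ingredients are a half-space Liouville theorem for the degenerate equation (Proposition 7) and the symmetry arguments of Sections 5 and 6. Near the poles we use Savin's theorem [S], which is applied similarly to real Hessian equations in [DFGQ], together with Kondratiev's method of weighted spaces [Ko].

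## 2. Preliminaries and existence

A *solution* in an open set is a continuous $k$-subharmonic function whose Hessian measure vanishes. We use these standard facts from [B2]:

- The $k$-subharmonic functions form a convex cone, closed under maxima and under convex increasing compositions.
- The Hessian measure is superadditive and obeys the comparison principle.
- Locally uniform limits of solutions are solutions.
- The homogeneous Dirichlet problem in a ball is solvable for continuous data.

Solutions are preserved by positive multiples, dilations, unitary motions and addition of pluriharmonic functions.

If $B$ is the upper left $(n-1)\times(n-1)$ block of a Hermitian matrix $M$, then
$$\sigma_j(M+c\,e_ne_n^*)=\sigma_j(M)+c\,\sigma_{j-1}(B).\tag{3}$$
Hence our definition of $(k-1)$-pseudoconvexity agrees with that of [GMZ]. It is equivalent to the existence of a smooth defining function $\rho$ with $H\rho\in\Gamma_k$ on $\overline\Omega$. To construct $\rho$, take a regularized maximum of the function in [GMZ, Lemma 3.2] and $\varepsilon|z|^2-\delta$, with $0<\varepsilon\ll\delta\ll1$.

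Let $\mathcal A$ be the set of Hermitian $A$ with $\operatorname{tr}A=1$ and $\operatorname{tr}(AM)\ge0$ for all $M\in\Gamma_k$. Its elements are positive semidefinite. Put
$$F(M)=\min_{A\in\mathcal A}\operatorname{tr}(AM)=\sup\{t:M-tI\in\Gamma_k\}.$$
Then $F$ is concave and nondecreasing, $\Gamma_k=\{F>0\}$ and $\partial\Gamma_k=\{F=0\}$.

Every solution satisfies $F(Hu)=0$ in the viscosity sense. It is a subsolution because $\operatorname{tr}(A\,Hu)\ge0$ as a distribution for each $A\in\mathcal A$. It is a supersolution by the comparison principle.

**Lemma 4.** If $M\in\partial\Gamma_k$ has rank at least $k$, then $D\sigma_k(M)>0$. Consequently $F$ is analytic near $M$, and $DF(M)\in\mathcal A$ is positive definite.

*Proof.* Let $\lambda$ be the eigenvalues of $M$. Those of $D\sigma_k(M)$ are $\sigma_{k-1}(\lambda|i)\ge0$. If one vanishes, then $\sigma_k(\lambda|i)=\sigma_k(\lambda)=0$ as well. A real-rooted polynomial with two consecutive zero coefficients has all lower coefficients zero. Applied to $\prod_{j\ne i}(t+\lambda_j)$, this gives $\operatorname{rank}M\le k-1$, a contradiction. The rest follows from the implicit function theorem for $\sigma_k(M-tI)=0$. ∎

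**Lemma 5.** Suppose solutions $u_j$ converge locally uniformly to a smooth solution $U$ with $\operatorname{rank}HU\ge k$ everywhere. On each relatively compact open set, $u_j$ is analytic for large $j$, and $u_j\to U$ in $C^\infty$. Each $C^l$ norm of $u_j-U$ is bounded by a constant times its supremum on a slightly larger set.

*Proof.* Savin's theorem [S] says the following. Let $G(M,x)$ be continuous and nondecreasing in $M$, with $G(0,x)=0$. Suppose $G$ is $C^2$ and uniformly elliptic for $|M|\le\delta$. Then a viscosity solution of $G(D^2v,x)=0$ in $B_1$ with sufficiently small sup norm satisfies $\|v\|_{C^{2,\alpha}(B_{1/2})}\le\delta$.

By Lemma 4 this applies locally to $F(HU+Hv)=0$, with $v=u_j-U$. Then $v$ solves a homogeneous linear uniformly elliptic equation with controlled Hölder coefficients. Schauder estimates and Morrey's analyticity theorem [M] finish the proof. ∎

### Existence and uniqueness for (1)

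Write $\Phi_j=\Phi(\cdot-p_j)$ and $C_1=2+\max|\varphi|$.

Suppose $u$ solves (1), and $v$ is continuous and $k$-subharmonic, with $v\le\varphi$ on $\partial\Omega$ and $v\le u+O(1)$. Then $(1+\varepsilon)v-C_1\varepsilon\le u$ near $P$ and on $\partial\Omega$, hence everywhere. So $v\le u$. This proves uniqueness.

Let $\tilde\varphi$ be a smooth extension of $(\varphi-\sum a_j\Phi_j)|_{\partial\Omega}$. For large $K$, the function
$$\underline u=\sum a_j\Phi_j+\tilde\varphi+K\rho$$
is $k$-subharmonic. Let $\mathcal S$ consist of the $k$-subharmonic $v\in C(\overline\Omega\setminus P)$ for which $v-\underline u$ is nonnegative, bounded, and zero on $\partial\Omega$. Put $u=\sup\mathcal S$.

Let $\bar h$ be the harmonic extension of $\varphi$. Comparison with $\bar h$ and with $(1-\varepsilon)a_j\Phi_j+C$ gives
$$\underline u\le u\le\min\{\bar h,\ a_j\Phi_j+C\}.\tag{4}$$

We prove continuity by Walsh's translation argument [W]. Fix $\varepsilon>0$ and let $\Omega'=\{z\in\Omega:\operatorname{dist}(z,\partial\Omega\cup P)>\delta\}$. By (4), if $\delta$ and then $|y|$ are small, every $v\in\mathcal S$ satisfies
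$$(1+\varepsilon)v(\cdot+y)-C_1\varepsilon<\underline u\quad\text{on }\partial\Omega'.$$
The maximum of these two functions in $\Omega'$, extended by $\underline u$, belongs to $\mathcal S$. Thus $u\ge(1+\varepsilon)u(\cdot+y)-C_1\varepsilon$ in $\Omega'$. Together with (4), this shows that $u$ is continuous, so $u\in\mathcal S$.

Replacing $u$ in a ball by the solution with the same boundary values gives another member of $\mathcal S$, which is at least $u$. It therefore equals $u$, and $u$ solves (1).

## 3. Proof of Theorem 1

### Analyticity near a pole

Normalize $p_j=0$ and $a_j=1$, and put $v=u-\Phi$ and $r=|z|$. The eigenvalues of $H\Phi$ are
$$\tfrac\gamma2 r^{-\gamma-2}(1,\dots,1,1-n/k),$$
so $H\Phi$ has rank $n$. Moreover $\lambda^\gamma u(\lambda z)-\Phi(z)=O(\lambda^\gamma)$ on fixed annuli as $\lambda\to0$. By Lemma 5, $u$ is analytic for small $r>0$, and $|D^iv|\le C_ir^{-i}$. After rescaling, this holds for $0<r\le1$.

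### The linearized operator

Put
$$\theta=\frac{n-k}{k(n-1)}=\frac{\gamma}{2n-2}\in(0,1).$$
The eigenvalues of $D\sigma_k(H\Phi)$ are proportional to $(\theta,\dots,\theta,1)$. Let $T$ generate the action $z\mapsto e^{it}z$. Since $4\sum z_i\bar z_j\partial_i\partial_{\bar j}=(r\partial_r)^2+T^2$, the equation $\sigma_k(H\Phi+Hv)=0$ becomes $L_0v=\mathcal N(v)$, where
$$r^2L_0=(r\partial_r)^2+\gamma r\partial_r+\theta\Delta_{S^{2n-1}}+(1-\theta)T^2,$$
$$\mathcal N(v)=\sum_{l=2}^kr^{(l-1)(\gamma+2)}\mathcal N_l(z/r;Hv).$$
Here $\mathcal N_l$ is a homogeneous polynomial of degree $l$ in $Hv$, with smooth coefficients.

For a spherical harmonic $Y_{pq}$ of bidegree $(p,q)$, the separated solutions of $L_0h=0$ are $r^{\mu_{pq}}Y_{pq}$ and $r^{-\gamma-\mu_{pq}}Y_{pq}$, where $\mu_{pq}\ge0$ and
$$\mu_{pq}(\mu_{pq}+\gamma)=\theta(p+q)(p+q+2n-2)+(1-\theta)(p-q)^2.$$
Thus $\mu_{00}=0$ and $\mu_{10}=\mu_{01}=1$, and these modes give the affine functions. Next, $\mu_{11}=\mu<\mu_{20}=2$, and the $Y_{11}$ are the trace-free Hermitian forms. Every other mode with $p+q\ge2$ has $\mu_{pq}>\mu$.

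Let $X^l_\beta$ be the space of functions on $0<r\le1$ with finite norm
$$\sup_{0<\lambda\le1}\lambda^{-\beta}\|f(\lambda\,\cdot)\|_{C^{l,1/2}(1/2\le r\le1)}.$$
For $\beta>0$ different from all $\mu_{pq}$, we have two facts.

(i) *$L_0$ has a bounded right inverse $J_\beta:X^0_{\beta-2}\to X^2_\beta$.* Extend the right-hand side so that it is supported in $r<2$. Set $t=\log r$ and conjugate $r^2L_0$ by $e^{\beta t}$. In each mode the characteristic roots are $\mu_{pq}-\beta$ and $-\gamma-\mu_{pq}-\beta$. They are uniformly separated from zero and from each other, so there are fundamental solutions bounded by $Ce^{-c|t|}$ uniformly in $(p,q)$. Convolution gives the weighted bound in $L^2(S^{2n-1})$, and interior elliptic estimates give it in $X^2_\beta$.

(ii) *If $h\in X^2_0$ and $L_0h=0$, then $h-\sum_{\mu_{pq}<\beta}r^{\mu_{pq}}Y_{pq}\in X^2_\beta$ for suitable $Y_{pq}$.* Boundedness excludes the negative exponents. The tail of the expansion is then $O(r^\beta)$ in $L^2(S^{2n-1})$, and elliptic estimates apply again.

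### The expansion

Suppose $v-\ell\in X^2_\beta$ with $\ell$ affine and $\beta\ge0$. This holds initially with $\beta=0$. Then $\mathcal N(v)\in X^0_{2\beta+\gamma-2}$. Choose $\beta'\in(\beta+\gamma/2,\beta+\gamma)$ different from all $\mu_{pq}$. Applying (ii) to $v-J_{\beta'}\mathcal N(v)$ gives
$$v-\sum_{\mu_{pq}<\beta'}r^{\mu_{pq}}Y_{pq}\in X^2_{\beta'}.$$
If $\beta'<\mu$, the sum is affine and we repeat. After finitely many steps $\beta'>\mu$, which gives (2).

### Optimality of $\mu$

Let $v_0=r^{\mu-2}Q$, with $Q$ trace-free Hermitian. Choose $\beta\in(\mu,2\mu+\gamma)$ different from all $\mu_{pq}$. On the $\varepsilon$-ball of $X^2_\mu$, the map $\mathcal N$ into $X^0_{\beta-2}$ has size $O(\varepsilon^2)$ and Lipschitz constant $O(\varepsilon)$. For small $Q$, the contraction principle therefore gives $R\in X^2_\beta$ with $R=J_\beta\mathcal N(v_0+R)$.

The function $u=\Phi+v_0+R$ satisfies $\sigma_k(Hu)=0$. It also has $\sigma_j(Hu)>0$ for $j<k$, because $\Phi$ does and the perturbation is small. So $u$ is a solution. The scaling $u\mapsto\lambda^\gamma u(\lambda\,\cdot)$ multiplies $Q$ by $\lambda^{\gamma+\mu}$, which removes the smallness restriction.

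As $\lambda\to0$, these rescalings converge smoothly to $\Phi$ on annuli. Hence, for large $t$, the set $\{u<-t\}\cup\{0\}$ is strongly convex with analytic boundary, and $u$ is its Green function.

### Global $C^{1,1}$ regularity

We remove the poles and apply an estimate of Krylov [K2]; see also [ITW] and [Z, §1.1]. The appendix proves the version we need.

**Proposition 6.** Let $u\in C^\infty(\overline\Omega)$ satisfy $Hu\in\Gamma_k$, $\sigma_k^{1/k}(Hu)=g>0$ and $u|_{\partial\Omega}=\varphi$. Then $\|u\|_{C^2(\overline\Omega)}\le C(n,k,\Omega,\varphi,\|g\|_{C^2})$.

Let $b$ be the smooth step function given on $(0,1)$ by
$$b(t)=\frac{e^{-1/t}}{e^{-1/t}+e^{-1/(1-t)}},$$
with $b=0$ for $t\le0$ and $b=1$ for $t\ge1$. On $(0,1)$,
$$(b^{k-1}b')^{1/k}=b\,(1-b)^{1/k}\big(t^{-2}+(1-t)^{-2}\big)^{1/k},$$
so this function is smooth on $\mathbb R$.

Let $u$ solve (1). Choose $t_0$ so large that, on $\{u\le1-t_0\}$, the function $u$ is smooth, $Du\ne0$ and $Hu$ has rank $n$. Define $\chi$ by $\chi'(t)=b(t+t_0)$ and $\chi(t)=t$ for $t\ge1-t_0$.

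Then $\tilde u=\chi(u)$ is constant near the poles and $k$-subharmonic in all of $\Omega$. On $\{u\le1-t_0\}$,
$$\sigma_k(H\tilde u)=(\chi')^{k-1}\chi''\,\sigma_k^{i\bar j}(Hu)\,u_iu_{\bar j}.$$
The last factor is positive by Lemma 4. So $\sigma_k(H\tilde u)=g^k$ weakly in $\Omega$, with $0\le g\in C_c^\infty(\Omega)$.

By [Li], for each $\varepsilon>0$ there is $u_\varepsilon\in C^\infty(\overline\Omega)$ with $Hu_\varepsilon\in\Gamma_k$, $\sigma_k^{1/k}(Hu_\varepsilon)=g+\varepsilon$ and boundary values $\varphi$. Comparison gives $\tilde u+C\varepsilon\rho\le u_\varepsilon\le\tilde u$. Proposition 6 now yields $\tilde u\in C^{1,1}(\overline\Omega)$. Since $u=\tilde u$ on $\{u\ge1-t_0\}$, Theorem 1 follows. ∎

## 4. Proof of Theorem 2

Write points of $\mathbb C^n$ as $(x,t)\in\mathbb R^{2n-1}\times\mathbb R$, with $t=\operatorname{Re}z_n$.

**Proposition 7.** Let $Q(x)$ be a real quadratic form whose complex Hessian $B$ on $\{z_n=0\}$ lies in $\Gamma_{k-1}$ and has rank at least $k$. Let $U$ be a solution in $\{t>0\}$ with $D^2U\in L^\infty$ and $U(x,0)=Q(x)$. Then $U$ is a quadratic polynomial.

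*Proof.* By (3), for each $\xi\in\mathbb R^{2n-1}$ there is exactly one $c(\xi)$ for which
$$U_\xi=Q+t\,\xi\cdot x+c(\xi)t^2$$
is a solution. Its complex Hessian contains the block $B$, so it has rank at least $k$. Put $w=U-Q$ and $f(x)=w_t(x,0)$.

*Step 1: $w$ is concave in $x$.* For $y\in\mathbb R^{2n-1}$ let
$$\tilde U=\tfrac12\big(U(x+y,t)+U(x-y,t)\big)-Q(y).$$
This function is $k$-subharmonic, equals $U$ on $\{t=0\}$, and satisfies $|\tilde U-U|\le C|y|^2$.

By (3), $S=Q+\Lambda t^2-\delta|x|^2$ is $k$-subharmonic for large $\Lambda$ and small $\delta>0$. In a strip $0\le t\le t_1$, the function $w$ grows at most linearly in $x$. So $S-U$ is bounded above there by some $C'$, and tends to $-\infty$ as $|x|\to\infty$. Comparison on large bounded pieces of the strip gives
$$(1-\varepsilon)\tilde U+\varepsilon(S-C')-C|y|^2t/t_1\le U.$$
Let $\varepsilon\to0$ and then $t_1\to\infty$. We obtain $\tilde U\le U$, which is the claim. It follows that $f=\lim_{t\to0}w/t$ is concave too.

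*Step 2: if $f=\xi\cdot x+f_0$, then $U=U_\xi+f_0t$.* The difference $v=U-U_\xi-f_0t$ satisfies $|v|\le Ct^2$ and is concave in $x$. Hence it depends only on $t$. The equation and (3) give $v''=0$ a.e., so $v=0$.

*Step 3: if $f$ is positively homogeneous of degree one, then it is linear.* Let $e$ be a point where $f$ is differentiable. Put $\xi=Df(e)$ and $v=U-U_\xi$. Homogeneity gives $f(e)=\xi\cdot e$ and
$$f(x+se)-\xi\cdot(x+se)\to0\quad\text{locally uniformly as }s\to+\infty.$$
The functions $U_\xi(x,t)+v(x+se,t)$ differ from translates of $U$ by affine functions. They are therefore solutions with boundary values $Q$ and a common Hessian bound. By Step 2, all their subsequential limits equal $U_\xi$. Thus $v(x+se,t)\to0$.

A concave function on $\mathbb R$ with limit $0$ at $+\infty$ is nonpositive. Hence $v\le0$.

The constant matrix $A=DF(HU_\xi)$ is positive definite by Lemma 4, and
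$$\operatorname{tr}(A\,Hv)=\operatorname{tr}(A\,HU)\ge0.$$
Since $v(e,0)=v_t(e,0)=0$, Hopf's lemma forces $v\equiv0$.

*Step 4: the general case.* A subsequence of $R^{-2}U(R\,\cdot)$ converges in $C^1_{\rm loc}$, as $R\to\infty$, to a function satisfying the same hypotheses. Its normal derivative on $\{t=0\}$ is $f_\infty(y)=\lim f(Ry)/R$, which is linear by Step 3.

Concavity gives $f(x+y)-f(x)\ge f_\infty(y)$ for all $x,y$. Applying this also to the pair $(x+y,-y)$ gives equality. So $f$ is affine, and Step 2 applies. ∎

*Proof of Theorem 2.* On $\partial\Omega$ we have $Du=h\,D\rho$, with $h$ continuous. Since $u$ is subharmonic and $\varphi$ is constant, Hopf's lemma gives $h>0$.

Take any sequence $y_j\to x_0$ in $\Omega$. Let $x_j$ be the nearest boundary point, and put $r_j=|y_j-x_j|$ and
$$U_j(z)=r_j^{-2}\big(u(x_j+r_jz)-u(x_j)-r_jDu(x_j)\cdot z\big).$$
By the $C^{1,1}$ bound, a subsequence converges to a solution $U$ in a half-space, with bounded Hessian. Expanding $\rho=0$ to second order shows that $U(z)=\frac12h(x_0)D^2\rho(x_0)(z,z)$ on the boundary hyperplane. The corresponding block $B$ is $h(x_0)$ times the Levi form.

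By Proposition 7, $U$ is quadratic, and $\operatorname{rank}HU\ge k$. By Lemma 5, along the subsequence $u$ is eventually analytic near $y_j$, and $Hu(y_j)\to HU$.

The sequence was arbitrary. So there is a neighbourhood $V$ of $x_0$ such that $u$ is analytic in $V\cap\Omega$, and $Hu$ stays there in a compact subset of $\{M\in\partial\Gamma_k:\operatorname{rank}M\ge k\}$. By Lemma 4, for some $\delta>0$,
$$\min\{\operatorname{tr}(A\,Hu):A\in\mathcal A,\ A\ge\delta I\}=0\quad\text{in }V\cap\Omega.$$
This equation is concave and uniformly elliptic. Its solutions are $C^{2,\alpha}$ up to any smooth boundary portion on which their boundary values are smooth (the Evans–Krylov theorem and its boundary version [K1, SS]). Since $F$ is smooth and uniformly elliptic near the range of $Hu$, boundary Schauder theory gives $C^\infty$ regularity.

On a strongly pseudoconvex boundary the Levi form has rank $n-1\ge k$. The last assertion now follows from Theorem 1. ∎

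## 5. Proof of Theorem 3(a) and (b)

Write $z=(w,\zeta)\in\mathbb C\times\mathbb C^m$, where $m=n-1$. We call $\{\zeta=0\}$ the *axis*.

### Part (a)

The function $\Lambda|w|^2$ is a solution, so comparison gives
$$\Lambda|w|^2+\Phi+1\le u\le\Lambda|w|^2.$$
Put $u_0(t)=u(e^t,0)$ for $t<0$. By uniqueness, $u$ depends only on $|w|$ and $|\zeta|$. It is subharmonic in $\zeta$ because $k\ge2$. Hence $u(w,\zeta)\ge u_0(\log|w|)$.

Take $\Lambda\ge4(2e)^\gamma$. For $\frac12\le r<1$, the pluriharmonic function $\Lambda r^2(1+2\log(|w|/r))$ is at most $\Lambda|w|^2$. On $|w|=1/(2e)$ it is at most $-\Lambda/4\le u$. By comparison it lies below $u$ on $\Omega\cap\{|w|>1/(2e)\}$. Evaluating at $|w|=r$ gives $u_0(t)=\Lambda e^{2t}$ for $t\ge-\log2$.

Next, $u_0$ is concave near every point where $u_0(t)<\Lambda e^{2t}$. Indeed, a chord $\ell$ of $u_0$ over a short interval $[t_1,t_2]$ near such a point lies below $\Lambda e^{2t}$. So $\ell(\log|w|)\le u$ on the boundary of $\Omega\cap\{t_1<\log|w|<t_2\}$, and therefore inside.

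Let $[t_*,0)$ be the maximal interval on which $u_0=\Lambda e^{2t}$. The number $t_*$ is finite because $u_0\to-\infty$ at the pole. Points of local concavity accumulate at $t_*$ from the left, while $u_0''(t_*+)=4\Lambda e^{2t_*}>0$. So $u_0$ is not $C^2$ near $t_*$. ∎

### An obstruction from symmetry

**Lemma 8.** Suppose a group $G\subset U(m)$ acts irreducibly on $\mathbb C^m$ and preserves $\Omega$. Let $u$ be the Green function with pole on the axis. Let $D$ be a component of $\Omega\cap\{\zeta=0\}$ that does not contain the pole. If $u$ is $C^\infty$ near $D$, then $a=u_{w\bar w}|_D$ is not identically zero, but vanishes to infinite order at some point of $D$.

*Proof.* By uniqueness, $u$ is $G$-invariant. By Schur's lemma, $Hu=\operatorname{diag}(a,b,\dots,b)$ on $D$. The condition $Hu\in\partial\Gamma_k$ gives
$$b\ge0,\qquad a+mb\ge0,\qquad b^{k-1}\Big(a+\frac{n-k}{k}b\Big)=0.$$
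Thus $a_-=\max(-a,0)=\frac{n-k}{k}b$. In particular, $a_-$ and $a_+=a+a_-$ are both smooth.

We have $a_+\not\equiv0$, since $u<\varphi$ in $D$ and $u=\varphi$ on $\partial D$.

At a point of $\partial D$, the normal to $\partial\Omega$ is $G$-invariant, so it lies in the axis. The Levi form there is a multiple of the identity, and the multiple is positive because $k\ge2$. Theorem 2 and $h>0$ give $b>0$ nearby. Hence $a_-\not\equiv0$.

Consider the set where $a_+$ has a nonzero Taylor series, and the corresponding set for $a_-$. Both are open and nonempty. They are disjoint because $a_+a_-=0$. So they cannot cover the connected set $D$. ∎

### Part (b)

For small $\varepsilon>0$, let $\Omega$ be the component containing $e_1$ of
$$\Big\{\sum_{j=1}^n|z_j^2-1|^2+\varepsilon|z|^2<n-\tfrac12\Big\}.$$
The critical values of the sum are integers. So $\Omega$ is strongly pseudoconvex with analytic boundary. It is invariant under the signed permutations of $z_2,\dots,z_n$, which act irreducibly on $\mathbb C^m$.

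On the polygonal path with vertices $e_1,\ e_1+e_2,\ -e_1+e_2,\ -e_1$, the sum is at most $n-1$. Hence $-e_1\in\Omega$. On the axis with $\operatorname{Re}w=0$, the sum is at least $n$. So $e_1$ and $-e_1$ lie in different components of $\Omega\cap\{\zeta=0\}$.

By Lemma 8, the Green function with pole $e_1$ is not real analytic. ∎

## 6. Proof of Theorem 3(c)

Now $2\le k\le m-1$. We construct a domain to which Lemma 8 applies, and on which a smooth Green function would have an angular derivative vanishing only to finite order. A blow-up then produces a polynomial solution that cannot exist.

Let $G=S^1\cdot O(m)$, and put
$$s=|\zeta|^2,\qquad f=\sum\zeta_j^2,\qquad q=|f|^2,\qquad \tau=1-q/s^2\in[0,1].$$
Every nonzero $G$-orbit contains exactly one point $r(\cos\vartheta\,e_1+i\sin\vartheta\,e_2)$ with $r>0$ and $0\le\vartheta\le\pi/4$. At that point $s=r^2$ and $q=r^4\cos^22\vartheta$. On $\{0<\tau<1\}$, smooth invariant functions are smooth functions of $(w,s,q)$.

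Let $\mathcal B$ be the set of $m\times m$ Hermitian matrices with trace $1$ and eigenvalues in $[0,1-1/m]$. We have $0\oplus I_m\in\Gamma_k$, and $0\oplus(I_m-\frac mk\Pi)\in\overline\Gamma_k$ for each rank-one orthogonal projection $\Pi$. Hence

$$\text{the }\zeta\text{-block of every }A\in\mathcal A\text{ is a positive multiple of an element of }\mathcal B.\tag{5}$$

For a matrix $A$, write $Lv=\operatorname{tr}(A\,Hv)$ and $|\partial v|_A^2=(\partial v)^*A\,\partial v$. Constants below are uniform over $A\in\mathcal B$.

### Step 1: a homogeneous subsolution

**Lemma 9.** Let $\kappa=\frac12-\frac1{2m}$. There are $\varepsilon,c>0$ and an integer $N\ge2$ such that $E=s^N\tau\exp(N\varepsilon\tau^\kappa)$ satisfies, for all $A\in\mathcal B$,
$$\frac{LE}{E}\ge\frac{c}{s\tau}\quad\text{on }\{\tau>0\},\qquad L\log E\ge\frac1s\quad\text{on }\{\tau\ge\tfrac12\}.$$

*Proof.* By homogeneity we work at points with $s=1$. There $\partial\tau=-2\bar f\zeta+2q\bar\zeta$. This vector is orthogonal to $\partial s=\bar\zeta$ and has squared length $4\tau(1-\tau)$.

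Let $\Pi_1,\Pi_2$ be the orthogonal projections onto $\partial s,\partial\tau$, and let $\alpha_i=\operatorname{tr}(A\Pi_i)$. On $\{\tau=0\}$ we have $H\tau=2(I-\Pi_1)$. Therefore
$$L\log s=1-\alpha_1\ge\frac1m,\qquad L\tau=2(1-\alpha_1)+o(1),\qquad Z^2:=\frac{|\partial\tau|_A^2}{\tau}\le4\alpha_2,$$
where $o(1)$ is uniform as $\tau\to0$.

Put $\phi=\log s+\varepsilon\tau^\kappa$, so that $E=\tau e^{N\phi}$. If $|\partial\phi|_A=0$, then $A$ annihilates a nonzero vector in the plane spanned by $\partial s$ and $\partial\tau$. In that case $\alpha_1+\alpha_2\le1-1/m$, and
$$\frac{L\tau^\kappa}{\kappa\tau^{\kappa-1}}=L\tau-(1-\kappa)Z^2\ge2-4(1-\kappa)\Big(1-\frac1m\Big)-o(1)=\frac2{m^2}-o(1).$$
Fix $\tau_1\in(0,\frac12)$, independent of $\varepsilon$, so that the right side is positive for $\tau\le\tau_1$. Then fix $\varepsilon$ so small that $L\phi\ge1/(2m)$ for $\tau\ge\tau_1$. We have shown that
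$$L\phi>0\quad\text{whenever }\tau>0\text{ and }|\partial\phi|_A=0.\tag{6}$$

Put $\lambda=N\varepsilon\kappa\tau^\kappa$ and $d=\tau^{1/2-\kappa}/(\varepsilon\kappa)$. Direct differentiation gives
$$\tau L\log E\ge(1+\lambda)(L\tau-Z^2),\qquad \sqrt\tau\,|\partial\log E|_A\ge(1+\lambda)Z-N\sqrt\tau\ge(1+\lambda)(Z-d).$$
The second inequality implies $\tau|\partial\log E|_A^2\ge(1+\lambda)(Z^2-2dZ)$. Since $Z\le2$,
$$\tau\,LE/E\ge(1+\lambda)(L\tau-4d)\ge1/m$$
for $0<\tau\le\tau_0$, where $\tau_0>0$ does not depend on $N$.

On $\{\tau\ge\tau_0\}$, (6) and compactness give $L\phi+C|\partial\phi|_A^2\ge c$. Hence, for large $N$,
$$LE/E\ge NL\phi+\tfrac12N^2|\partial\phi|_A^2-C'\ge1.$$
Finally, on $\{\tau\ge\frac12\}$ we have $L\log E\ge N/(2m)-C'\ge1$ for large $N$. ∎

### Step 2: the domain

Let $g_\delta(\tau)=\tau\exp(N\varepsilon(\tau+\delta)^\kappa)$. As $\delta\to0$, the functions $g_\delta$, $g_\delta'$ and $\tau g_\delta''$ converge uniformly on $(0,1]$. Also $|\partial\tau|^2\le4\tau/s$. By Lemma 9, for small $\delta>0$ the function
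$$E_1=s^N(g_\delta(\tau)-\delta)$$
is smooth and satisfies $LE_1\ge0$ on $\mathbb C^m\setminus\{0\}$.

Let $\chi\ge0$ be a smooth cutoff vanishing near $0$ and equal to $1$ on $[1,\infty)$. Put
$$\rho_0(\zeta)=\chi(s/\delta_1)E_1+\tfrac\delta8\big(s+3s^2-q+s^{N+1}\big).$$
The function $3s^2-q$ is plurisubharmonic, and the cutoff contributes an error $O(\delta_1^{N-1})$ to $L\rho_0$. So $L\rho_0>0$ for small $\delta_1$. By (5), $\rho_0$ is strictly $k$-subharmonic on $\mathbb C^n$. It is smooth, tends to $+\infty$ as $|\zeta|\to\infty$, and satisfies
$$\rho_0(0)=0,\qquad \rho_0(e_1)=-\delta/2,\qquad \partial_q\rho_0\le-\delta/8.$$

Take $\Lambda>\delta+\max_{0\le t\le1}\rho_0(te_1)$. By Sard's theorem, choose $c_0\in(0,\delta/2)$ so that $0$ is a regular value of
$$\rho=\Lambda(|w^2-1|^2-1)+\rho_0(\zeta)+c_0.$$
Let $\Omega$ be the component of $\{\rho<0\}$ containing $(1,0)$. It is smooth, bounded, $G$-invariant and $(k-1)$-pseudoconvex.

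It contains the polygonal path with vertices $(1,0),(1,e_1),(-1,e_1),(-1,0)$. It contains no point of the axis with $\operatorname{Re}w=0$. So Lemma 8 applies to the Green function $u$ with pole $(1,0)$.

Assume from now on, for a contradiction, that $u$ is $C^\infty$ in $\Omega$ away from the pole.

### Step 3: a lower bound for the angular derivative

For a real symmetric matrix $S$, let $X_S$ generate the unitary flow $\zeta\mapsto e^{itS}\zeta$. Then
$$X_Ss=0,\qquad X_Sq=-4\operatorname{tr}(SW),\qquad\text{where }W=\operatorname{Im}(\bar f\zeta\zeta^T),\quad |W|^2=\tfrac12qs^2\tau.$$
On $\{W\ne0\}$, put
$$\mathbf e=W/|W|,\qquad v=-4u_q|W|=u_\vartheta/\sqrt2.$$
Thus $X_Su=\operatorname{tr}(S\,v\mathbf e)$.

The function $v$ extends continuously to $\overline\Omega$, with value zero on $\{W=0\}$. Indeed, $u$ is even in $\vartheta$ about $0$ and about $\pi/4$, and $|v|\le C|\zeta||Du|$. Near the pole we may subtract the radial term $\Phi$ in this last bound and use (2).

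At each point choose $A\in\mathcal A$ with $\operatorname{tr}(A\,Hu)=0$. Using (5), rescale it so that its $\zeta$-block lies in $\mathcal B$. At that point, $L$ applied to $u(w,e^{itS}\zeta)$ is nonnegative for all $t$ and zero at $t=0$. Hence $L(X_Su)=0$ for every $S$, that is, $L(v\mathbf e)=0$. Taking the inner product with the unit vector $\mathbf e$ gives
$$Lv=|\partial\mathbf e|_A^2\,v.\tag{7}$$

Put $\alpha=\partial\log E$ and $\beta=\partial\log q$. The matrix $\mathbf e$ is the normalization of $\operatorname{Im}(e^{-i\arg f}\zeta\zeta^T)$, whose squared norm is $s^2\tau/2$. Since $|\partial\arg f|_A=\frac12|\beta|_A$, we get $|\partial\mathbf e|_A^2\le C\tau^{-1}(s^{-1}+|\beta|_A^2)$. For $\tau\le\frac12$ we have $|\beta|_A^2\le C/s$. Therefore, on all of $\{W\ne0\}$,
$$|\partial\mathbf e|_A^2\le C\Big(\frac1{s\tau}+|\beta|_A^2\Big).\tag{8}$$

Let $\Psi=(Eq^\eta)^p$, with $\eta>0$ small and $p\ge2$. Since $L\log q=0$,
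$$L\Psi/\Psi\ge p\big[L\log E+2|\alpha+\eta\beta|_A^2\big].$$
We estimate the bracket by Lemma 9.

- For $\tau\le\frac12$, it is at least $LE/E-2\eta^2|\beta|_A^2\ge c/(2s\tau)$, once $\eta$ is fixed small enough.
- For $\tau\ge\frac12$, it is at least $s^{-1}+2|\alpha+\eta\beta|_A^2\ge c'(s^{-1}+|\beta|_A^2)$, because $|\alpha|_A^2\le C/s$ there.

By (8), for large $p$ we have $L\Psi>|\partial\mathbf e|_A^2\Psi$ on $\{W\ne0\}$. For large $p$ we also have $\Psi\le C|W|$ on $\overline\Omega$.

On $\partial\Omega$, $Du=hD\rho$ with $h>0$, so $v=-4h\,\partial_q\rho_0\,|W|\ge c_1\Psi$ for some $c_1>0$. A positive maximum of $c_1\Psi-v$ would thus occur in $\Omega\cap\{W\ne0\}$. At such a point, (7) gives
$$0\ge L(c_1\Psi-v)>|\partial\mathbf e|_A^2(c_1\Psi-v)\ge0,$$
which is impossible. So $v\ge c_1\Psi$. In particular, for some $N'$,
$$u_\vartheta\ge0\ \text{ for }0\le\vartheta\le\pi/4,\qquad u_\vartheta\ge c\,r^{N'}\ \text{ for }\vartheta=\pi/8.\tag{9}$$

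### Step 4: blow-up

By Lemma 8, there is a point $(w_0,0)$ at which every Taylor polynomial of $u(\cdot,0)$ is harmonic. By (9), $u(w,\zeta)-u(w,0)$ vanishes there to some finite order $d$. Let $\pi(w)$ be the Taylor polynomial of $u(\cdot,0)$ of degree $d$. Then
$$R(w,\zeta)=\lim_{t\to0^+}t^{-d}(u-\pi)(w_0+tw,t\zeta)$$
is a nonzero $G$-invariant polynomial solution, with $R(w,0)=0$ and $R_\vartheta\ge0$.

Let $d_0\ge1$ be the lowest degree in $\zeta$ that occurs in $R$. Choose $w_1$ at which the part of that degree is not identically zero in $\zeta$. Then
$$Y(\zeta)=\lim_{t\to0^+}t^{-d_0}R(w_1+tw,t\zeta)$$
is a nonconstant homogeneous $G$-invariant polynomial with
$$\sigma_k(HY)=0,\qquad \Delta Y\ge0,\qquad Y_\vartheta\ge0.$$

### Step 5: no such polynomial exists

The $O(m)$-invariant polynomials are generated by $f,\bar f,s$. Hence $Y$ is a polynomial in the independent variables $s,q$. We have $HY=Y_sI+M$, where $M$ has range in the span of $\zeta$ and $\bar\zeta$, and
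$$\sigma_1(M)=sY_{ss}+4qY_{sq}+4s(qY_q)_q,\qquad \sigma_2(M)=4(s^2-q)\big(Y_{ss}(qY_q)_q-qY_{sq}^2\big).$$

Suppose $Y_s\not\equiv0$. Dividing $\sigma_k(HY)=0$ by $Y_s^{k-2}$ gives the polynomial identity
$$\binom mkY_s^2+\binom{m-1}{k-1}Y_s\,\sigma_1(M)+\binom{m-2}{k-2}\sigma_2(M)=0.\tag{10}$$
Let $c\,s^jq^i$ be the monomial of $Y$ with the least positive $j$.

If $Y$ contains no pure power of $q$, the coefficient of $s^{2j-2}q^{2i}$ in (10) is
$$c^2\Big[\binom mkj^2+\binom{m-1}{k-1}j^2(j-1+4i)+4\binom{m-2}{k-2}ji^2\Big]>0.$$
If $Y$ contains a term $c'q^l$ with $c'\ne0$, then $l\ge1$ and, by homogeneity, $j\ge2$. The coefficient of $s^{j-2}q^{i+l}$ in (10) is then
$$-4\binom{m-2}{k-2}cc'\,j(j-1)l^2\ne0.$$
Both cases are impossible.

So $Y=c'q^l$ with $c'\ne0$. Subharmonicity forces $c'>0$, whereas $Y_\vartheta\ge0$ forces $c'<0$. This contradiction proves Theorem 3(c). ∎

## Appendix: proof of Proposition 6

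We follow the method of Krylov [K2] and Ivochkina–Trudinger–Wang [ITW].

Let $L=a^{ij}\partial_{ij}$ be the linearization of $\sigma_k^{1/k}$ in real coordinates, divided by its trace. That trace is at least $c(n,k)>0$. Write $|y|_a^2=a^{ij}y_iy_j$. Scale $\rho$ so that $L\rho\ge1$, and extend $\varphi$ smoothly.

Let $X=e+Sz$, with $e$ a bounded vector and $S$ a bounded skew-Hermitian matrix. Homogeneity, unitary invariance and concavity give
$$|Lu|+|L(Xu)|\le C,\qquad L(X^2u)\ge-C.$$
The maximum principle gives $|u-\varphi|\le C|\rho|$ and $|Du|\le C$. Write $u-\varphi=h\rho$. Then $h$ is smooth and $|h|\le C$.

Place an arbitrary boundary point at $0$, with inner normal $\nu$. Comparison with $K(|z|^2-3\rho)$ proves the following, for $\Omega'=\Omega$ or $\Omega'=\Omega\cap B_r$:

$(*)$ If $Lw\ge-K$ in $\Omega'$, $w\le K|z|^2$ on $\partial\Omega'$ and $w(0)=0$, then $w_\nu(0)\le CK$.

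**Step 1: mixed derivatives.** Given a unit tangent vector $e$ at $0$, choose $S$ so that $D(X\rho)(0)=D^2\rho\,e+S^TD\rho$ is normal. This is possible because $U(n)$ acts transitively on the sphere. Then $X\rho=O(|z|^2)$ on $\partial\Omega$. Applying $(*)$ to $\pm X(h\rho)$ gives $|h_e(0)|\le C$.

Set $M=1+\max_{\partial\Omega}|h_\nu|$. On $\partial\Omega$ we now have $u_{\xi\xi}\le C(|\xi|^2+M\rho_\xi^2)$ for every real vector $\xi$.

**Step 2: a weak interior estimate.** For $0<\eta\le1$, put $\psi=\eta-\rho$ and
$$B(z,\xi)=\psi^{-\alpha}\psi_\xi^2+K\psi^{1-\alpha}|\xi|^2.$$
Here $K=2C_0+4$ and $\alpha=1/(8K^2)$, where $C_0$ bounds $2|\psi_\xi L\psi_\xi|+2|D\psi_\xi|_a^2$ for $|\xi|=1$. We claim that
$$u_{\xi\xi}\le(C\eta^\alpha M+C_\eta)B.\tag{11}$$

Maximize $u_{\xi\xi}/B+|Du|^2$ over $\overline\Omega\times S^{2n-1}$. At a boundary maximum, (11) follows from Step 1. At an interior maximum $(z_0,\xi)$, put $N=u_{\xi\xi}/B$. We may assume $N>0$.

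Extend $\xi$ to the field $Y=\xi+b(z-z_0)$, where $b=\alpha\psi_\xi(z_0)/\psi(z_0)$. Put $T=|\psi_\xi||D\psi|_a/\psi$. Direct computation at $z_0$, using $L\psi\le-1$, gives
$$\psi^\alpha L\big(\psi^{-\alpha}(Y\psi)^2\big)\le C_0-3\alpha\psi_\xi^2/\psi+\alpha T^2,$$
$$\psi^\alpha L\big(\psi^{1-\alpha}|Y|^2\big)\le-(1-\alpha)+4\alpha T+2\alpha^2\psi_\xi^2/\psi.$$
With $Z=\psi_\xi D\psi/\psi+K\xi$, we have $T\le K+|Z|_a$. The choice of $K$ and $\alpha$ yields
$$\psi^\alpha L\big(B(z,Y)\big)\le-1+6\alpha|Z|_a^2.$$

Let $\Theta^2=\sum_l|Du_l|_a^2$. Maximality in $\xi$ gives $Du_\xi=N\psi^{1-\alpha}Z$, so $\Theta\ge N\psi^{1-\alpha}|Z|_a$. Moreover,
$$L|Du|^2\ge2\Theta^2-C,\qquad \big|D|Du|^2\big|_a\le C\Theta,$$
$$L\big(D^2u(Y,Y)\big)=Lu_{\xi\xi}+4b\,Lu_\xi+2b^2Lu\ge-C_\eta.$$
The inequality $D^2u(Y,Y)\le(N+|Du(z_0)|^2-|Du|^2)B(z,Y)$ is an equality at $z_0$. Applying $L$ there gives
$$-C_\eta\le N\,L\big(B(z,Y)\big)-B\Theta^2\le-c_\eta N+(C_\eta N-c_\eta N^2)|Z|_a^2.$$
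Hence $N\le C_\eta$, which proves (11).

**Step 3: $h$ is semiconvex on the boundary.** With $X$ as in Step 1, put
$$w=X^2(h\rho)-h(0)X^2\rho=(h-h(0))X^2\rho+2(Xh)(X\rho)+\rho X^2h.$$
We have $Lw\ge-C$ and $X^2\rho(0)=0$. On $\partial\Omega$, $|Xh|\le C+CM|X\rho|$, so $w\le C|z|^2+CM|z|^4$ there. The maximum principle gives
$$w\le C|z|^2+CM|z|^4+CM|\rho|\quad\text{in }\Omega.$$

Fix a small $r>0$. On $\Omega\cap\partial B_r$, use this bound where $|\rho|\le r^4$. Where $|\rho|\ge r^4$, use (11) with $\eta=\eta(r)$ so small that $w\le r^4M+C_r$. Thus
$$w\le K_1|z|^2\quad\text{on }\partial(\Omega\cap B_r),\qquad K_1=Cr^2M+C_r.$$
At $0$ we have $w_\nu=\rho_\nu X^2h+O(1)$, with $\rho_\nu<0$. So $(*)$ gives $X^2h(0)\ge-CK_1$.

The integral curve of $X$ through $0$ has second-order contact with $\partial\Omega$, and the tangential gradient of $h$ is bounded. Hence the intrinsic Hessian of $h|_{\partial\Omega}$ is at least $-CK_1$, at every boundary point.

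**Step 4: the double normal derivative.** Keep $\nu=\nu(0)$ fixed, and let $\nabla$ denote the tangential gradient. By Step 3,
$$\partial_\nu(h\rho)-h(0)\rho_\nu-\rho_\nu(0)\nabla h(0)\cdot z\le CK_1|z|^2\quad\text{on }\partial\Omega.$$
So $(*)$ gives $u_{\nu\nu}(0)\le CK_1$. Subharmonicity gives $u_{\nu\nu}(0)\ge-C$.

Since $u_{\nu\nu}=2h_\nu\rho_\nu+O(1)$, we obtain $M\le Cr^2M+C_r$. Choosing $r$ small bounds $M$. Then (11) with $\eta=1$, together with $\Delta u\ge0$, bounds $|D^2u|$. ∎

## References

[BD] E. Bedford, J.-P. Demailly, *Two counterexamples concerning the pluri-complex Green function in $\mathbb C^n$*, Indiana Univ. Math. J. 37 (1988).

[B1] Z. Błocki, *The $C^{1,1}$ regularity of the pluricomplex Green function*, Michigan Math. J. 47 (2000).

[B2] Z. Błocki, *Weak solutions to the complex Hessian equation*, Ann. Inst. Fourier 55 (2005).

[DFGQ] W. Dai, J. Fu, C. Gui, G. Qin, *Optimal rigidity results for the $k$-Hessian equation of Lane–Emden type*, arXiv:2608.04422.

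[GMZ] Z. Gao, X.-N. Ma, D. Zhang, *The Dirichlet problem of homogeneous complex $k$-Hessian equation in a $(k-1)$-pseudoconvex domain with isolated singularity*, arXiv:2304.08407.

[GMYZ] Z. Gao, X.-N. Ma, B. Yu, D. Zhang, *$C^{1,1}$ regularity global estimates for homogeneous complex Hessian equations on punctured domains*, arXiv:2609.14692.

[G] B. Guan, *The Dirichlet problem for complex Monge–Ampère equations and regularity of the pluri-complex Green function*, Comm. Anal. Geom. 6 (1998).

[ITW] N. Ivochkina, N. Trudinger, X.-J. Wang, *The Dirichlet problem for degenerate Hessian equations*, Comm. Partial Differential Equations 29 (2004).

[Ko] V. A. Kondratiev, *Boundary value problems for elliptic equations in domains with conical or angular points*, Trudy Moskov. Mat. Obshch. 16 (1967).

[K1] N. V. Krylov, *Boundedly inhomogeneous elliptic and parabolic equations in a domain*, Izv. Akad. Nauk SSSR Ser. Mat. 47 (1983).

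[K2] N. V. Krylov, *A theorem on degenerate elliptic Bellman equations in bounded domains*, Differential Integral Equations 8 (1995).

[Le] L. Lempert, *La métrique de Kobayashi et la représentation des domaines sur la boule*, Bull. Soc. Math. France 109 (1981).

[Li] S.-Y. Li, *On the Dirichlet problems for symmetric function equations of the eigenvalues of the complex Hessian*, Asian J. Math. 8 (2004).

[M] C. B. Morrey, *On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I*, Amer. J. Math. 80 (1958).

[S] O. Savin, *Small perturbation solutions for elliptic equations*, Comm. Partial Differential Equations 32 (2007).

[SS] L. Silvestre, B. Sirakov, *Boundary regularity for viscosity solutions of fully nonlinear elliptic equations*, Comm. Partial Differential Equations 39 (2014).

[W] J. B. Walsh, *Continuity of envelopes of plurisubharmonic functions*, J. Math. Mech. 18 (1968).

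[Z] W. Zhou, *Representation and regularity for the Dirichlet problem for real and complex degenerate Hessian equations*, arXiv:1311.6450.
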